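\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\sT}{\mathsf{T}}

\begin{document}

\title[A short proof for non-isothermal magnetoviscoelastic fluids]{A short proof of global existence for non-isothermal magnetoviscoelastic fluids without deformation diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

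\begin{abstract}
We give a short, self-contained proof of the local well-posedness and small-data global existence theorems of Shao and Simonett for non-isothermal magnetoviscoelastic fluids in $\bR^N$, $N=2,3$. Both theorems follow from one energy inequality. Corrected by a cross term, this inequality damps the solution up to two quantities that are bounded for other reasons: the $L_2$-norm, and the Lie brackets of the columns of the deformation tensor. The proof needs no linearized problem, no auxiliary parabolic equation, no pressure estimate, and no curl-free condition on the data.
\end{abstract}

\maketitle

\section{Introduction}

A magnetoviscoelastic fluid stores energy in its elastic strain and in its magnetization, and turns that energy into heat through viscous and magnetic friction. The heat in turn changes the material coefficients. We consider the following model of this process on $\bR^N$, $N=2,3$:
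\begin{equation}\label{sys}
\left\{\begin{aligned}
\partial_t u+u\cdot\nabla u-\nabla\cdot(\nu(\theta)\nabla u)+\nabla\pi&=\nabla\cdot(FF^{\sT}-\nabla m\odot\nabla m),\\
\nabla\cdot u&=0,\\
\partial_tF+u\cdot\nabla F&=(\nabla u)^{\sT}F,\\
\partial_t\theta+u\cdot\nabla\theta-\nabla\cdot(\kappa(\theta)\nabla\theta)&=\nu(\theta)|\nabla u|^2+\alpha(\theta)\big|\Delta m+|\nabla m|^2m\big|^2,\\
\partial_tm+u\cdot\nabla m&=-\alpha(\theta)\,m\times(m\times\Delta m)-\beta(\theta)\,m\times\Delta m,\\
|m|&=1,\\
(u,F,\theta,m)|_{t=0}&=(u_0,F_0,\theta_0,m_0).
\end{aligned}\right.
\end{equation}
The unknowns are the velocity $u\in\bR^N$, the pressure $\pi$, the deformation tensor $F\in\bR^{N\times N}$, the temperature $\theta$, and the magnetization $m\in\bR^3$. The equations for $u$, $\theta$ and $m$ are parabolic, while $F$ is only transported and stretched.

For purely viscoelastic fluids, small global solutions were constructed by Lin-Liu-Zhang \cite{LinLiuZhang}, Chen-Zhang \cite{ChenZhang}, and Lei-Liu-Zhou \cite{LeiLiuZhou}, using divergence and curl identities for $F$. Zhu \cite{Zhu} replaced these identities by time-weighted estimates, for data that are also small in a Sobolev space of negative order. Ai-Wang \cite{AiWang} apply that method to a heat-conducting fluid with constant coefficients.

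The magnetic model with an added diffusion of $F$ was studied by Bene\v{s}ov\'a, Forster, Liu, and Schl\"omerkemper \cite{BFLS} and by Du, Shao, and Simonett \cite{DSS1}, who introduced its non-isothermal version in \cite{DSS2}. Jiang, Liu, and Luo \cite{JLL} obtained small global solutions without this diffusion in the isothermal case.

For the full system \eqref{sys}, the local and global theorems are due to Shao and Simonett \cite{SS}. Their local solution is the limit of a linear iteration. Their global argument, modeled on \cite{ChenZhang}, expands the stress in powers of $G=F^{-1}-I_N$ and estimates a parabolic equation for $\nu(\theta)\nabla u-G^{\sT}$, which contains the Hessian of the pressure. Every nonlinear term is then bounded by a small multiple of the dissipation.

The purpose of this article is to prove both theorems more simply. The main point is that a uniform bound does not require the nonlinear terms to be dominated by the dissipation. It suffices to have a functional $\cL$, equivalent to the higher order energy, with
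\begin{equation}\label{goal}
\frac{d}{dt}\cL+\gamma\cL\le C(\varepsilon^2+\cL^2),
\end{equation}
where $\gamma>0$ and $\varepsilon$ is the size of the data. Anything known to stay of size $\varepsilon$ may be put on the right of \eqref{goal}. This applies to the $L_2$-norm of the solution, by the energy law. It also applies to the Lie brackets of the columns of $F$, which are carried by the flow. The only part of the energy not controlled by these and by the parabolic dissipation is $\nabla\cdot F^{\sT}$, and one cross term recovers it. As a result, the rough inequality that gives local existence is also the only higher order energy estimate needed for global existence.

The ingredients have well-known precedents. Cross terms go back to Matsumura-Nishida \cite{MN} and Kawashima \cite{Kawashima}. The splitting of $\nabla F$ into a damped divergence and a curl is that of \cite{LeiLiuZhou}, where the brackets vanish. Damping of high norms modulo the $L_2$-norm is a standard tool in the stability theory of shock profiles; see \cite{MZ} and \cite[Proposition~5.1]{NPZ}. The invariants in Section~\ref{S:brackets} are the elastic invariants of Davini and Parry \cite{Davini,DaviniParry} from the theory of defective crystals. The approximation scheme is Friedrichs' mollifier method, as in \cite[Chapter~3]{MB}. The reformulation of the $m$-equation and the mechanical energy law follow \cite{DSS1,SS}, and are rederived here.

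Section~\ref{S:main} contains the statements, and Section~\ref{S:prelim} the reformulated system and the calculus facts we use. The local theorem is proved in Section~\ref{S:local} and the global theorem in Section~\ref{S:global}.

\medskip\noindent
{\bf Notation:}
Repeated indices are summed. As in \cite{SS},
\[
[\nabla u]_{ij}=\partial_iu_j,\qquad[\nabla\cdot A]_i=\partial_jA_{ji},\qquad[\nabla m\odot\nabla m]_{ij}=\partial_im\cdot\partial_jm.
\]
Thus, if $A_j$ is the $j$-th column of $A$, then $[\nabla\cdot A]_j=\nabla\cdot A_j$ and $\nabla\cdot A^{\sT}=\partial_jA_j$. We write $(\cdot|\cdot)$ for the inner product of $L_2(\bR^N)$, $\|\cdot\|_r$ for the norm of $H^r(\bR^N)$, and $\|\cdot\|_\infty$ for the supremum norm. For integers $r\ge0$ the norm is that of the inner product $(f|g)_r=\sum_{k=0}^r(\nabla^kf|\nabla^kg)$. For $r\ge1$ this pairing extends to $H^{r-1}\times H^{r+1}$ by an integration by parts. The Helmholtz projection is $\bP$, and $H^r_\sigma=\bP H^r$. Finally, $J_n$ is convolution with $n^N\chi(n\,\cdot)$, where $\chi\in C_c^\infty$ is even, nonnegative, and has integral one.

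\medskip\noindent
{\bf Assumptions:}
\begin{itemize}
\item $s\ge2$ is an integer;
\item $\alpha,\beta,\nu$ and the symmetric matrix $\kappa$ are smooth functions on $\bR$, and $\alpha\ge c_0$, $\nu\ge c_0$, $\kappa\ge c_0I_N$ for some $c_0>0$.
\end{itemize}

\section{Main Theorems}\label{S:main}

\begin{theorem}\label{T:local}
Suppose that $(u_0,F_0-I_N,\nabla\theta_0,\nabla m_0)\in H^s_\sigma\times H^s\times H^{s-1}\times H^s$, that $\theta_0\in L_\infty$, and that $|m_0|\equiv1$. There is a $T>0$, depending only on an upper bound for
\[
\|(u_0,F_0-I_N,\nabla m_0)\|_s+\|\nabla\theta_0\|_{s-1}+\|\theta_0\|_\infty,
\]
such that \eqref{sys} has exactly one solution with
\begin{equation}\label{class}
\begin{aligned}
&u\in L_2((0,T);H^{s+1}_\sigma)\cap H^1((0,T);H^{s-1}_\sigma),\\
&F-I_N\in C([0,T];H^s)\cap C^1([0,T];H^{s-1}),\\
&\theta\in L_\infty((0,T)\times\bR^N),\quad\nabla\theta\in L_2((0,T);H^s),\quad\partial_t\theta\in L_2((0,T);H^{s-1}),\\
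&\nabla m\in L_2((0,T);H^{s+1}),\quad\partial_tm\in L_2((0,T);H^s).
\end{aligned}
\end{equation}
In particular $\nabla\theta\in H^1((0,T);H^{s-2})$ and $\nabla m\in H^1((0,T);H^{s-1})$. The solution satisfies $\theta\ge\inf\theta_0$ and extends to a maximal interval $[0,T_*)$.
\end{theorem}

\begin{theorem}\label{T:global}
For every constant $\theta_*$ there are $\varepsilon_0,C>0$ with the following property. If the data of Theorem~\ref{T:local} satisfy $\nabla\cdot F_0=0$ and
\[
\varepsilon:=\|u_0\|_s+\|F_0-I_N\|_s+\|\theta_0-\theta_*\|_s+\|\nabla m_0\|_s\le\varepsilon_0,
\]
then $T_*=\infty$, and $\|(u,F-I_N,\theta-\theta_*,\nabla m)(t)\|_s\le C\varepsilon$ for all $t\ge0$.
\end{theorem}

\begin{remark}
\begin{itemize}
\item[]
\item[(i)] These statements contain Theorems~2.1 and~2.2 of \cite{SS}. We do not need the further hypotheses made there, namely upper bounds on the coefficients, $\beta\ge0$, positivity of $\theta_0$, and $\det F_0=1$.
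\item[(ii)] The proof in \cite{SS} treats $F$ as the gradient of a deformation, so that the rows of $F^{-1}$ are curl-free. For $N=3$ this does not follow from $\nabla\cdot F_0=0$ and $\det F_0=1$. An example is the matrix with columns $e_1$, $e_2$, $e_3+(\partial_2\phi,-\partial_1\phi,0)^{\sT}$, where $0\ne\phi\in C_c^\infty(\bR^3)$ is small. Our proof covers such data.
\item[(iii)] The hypothesis $\nabla\cdot F_0=0$ can be removed as well; see Remark~\ref{R:nodiv}.
\end{itemize}
\end{remark}

\section{Equivalent formulation and preliminary inequalities}\label{S:prelim}

Put $H=F-I_N$, $z=(u,H,\theta,m)$, and
\[
h=\Delta m+|\nabla m|^2m,\qquad Q=\nu|\nabla u|^2+\alpha|h|^2,\qquad\cA\xi=\alpha\xi-\beta\,m\times\xi,
\]
with all coefficients evaluated at $\theta$. Note that $\cA\xi\cdot\xi\ge c_0|\xi|^2$, whatever the length of $m$. If $|m|\equiv1$, then $m\cdot\Delta m=-|\nabla m|^2$, so that $h\cdot m=0$ and $h=-m\times(m\times\Delta m)$. Hence \eqref{sys} is equivalent to the constraint $|m|\equiv1$ together with
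\begin{equation}\label{sys2}
\partial_tz=\cN(z):=
\begin{pmatrix}
\bP\nabla\cdot(\nu\nabla u+H+H^{\sT}+G_u)\\
-u\cdot\nabla H+(\nabla u)^{\sT}+G_H\\
\nabla\cdot(\kappa\nabla\theta)+G_\theta\\
\cA\Delta m+G_m
\end{pmatrix},\qquad z(0)=z_0,
\end{equation}
where
\begin{align*}
G_u&=HH^{\sT}-u\otimes u-\nabla m\odot\nabla m,&G_H&=(\nabla u)^{\sT}H,\\
G_\theta&=Q-u\cdot\nabla\theta,&G_m&=\alpha|\nabla m|^2m-u\cdot\nabla m.
\end{align*}
The pressure gradient is the part of the force that $\bP$ removes. We measure $z$ by
\begin{align*}
\cE(z)&=\|u\|_s^2+\|H\|_s^2+\|\nabla\theta\|_{s-1}^2+\|\nabla m\|_s^2,\\
\cD(z)&=\|\nabla u\|_s^2+\|\nabla^2\theta\|_{s-1}^2+\|\nabla^2m\|_s^2.
\end{align*}
By Plancherel's theorem, $\nabla^2$ may be replaced by $\Delta$ in $\cD$. Let $X$ be the Banach space of all $z$ with $\nabla\cdot u=0$ and
\[
\|z\|_X:=\cE(z)^{1/2}+\|(\theta,m)\|_\infty<\infty.
\]
The letter $K$ stands for an increasing function of $\|z\|_X$, which may change from line to line.

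\begin{lemma}\label{L:product}
Let $r\ge0$ be an integer, and let $p,q\ge r$ be real numbers with $p+q>r+N/2$.
\begin{itemize}
\item[{\em(i)}] $\|fg\|_r\le C\|f\|_p\|g\|_q$.
\item[{\em(ii)}] For $k\le r+1$, the commutator $[\nabla^k,a]g=\nabla^k(ag)-a\nabla^kg$ satisfies $\|[\nabla^k,a]g\|_0\le C\|\nabla a\|_p\|g\|_q$.
\item[{\em(iii)}] If $z\in X$ and $a=\phi(\theta,m)$ with $\phi$ smooth, then $\|af\|_r\le K\|f\|_r$ for $r\le s$, and $\|\nabla a\|_{s-1}\le K\cE^{1/2}$.
\end{itemize}
\end{lemma}

\begin{proof}
If $i+j\le r$, then $p-i$ and $q-j$ are nonnegative and their sum exceeds $N/2$. So the H\"older and Sobolev inequalities give $\|\nabla^if\,\nabla^jg\|_0\le C\|f\|_p\|g\|_q$. By the Leibniz rule this proves (i), and with $f=\nabla a$ it proves (ii).

The first claim in (iii) is clear for $r=0$. It follows for all $\phi$ by induction on $r$, because with $\zeta=(\theta,m)$
\[
\nabla(af)=a\nabla f+\phi'(\zeta)f\nabla\zeta\qquad\text{and}\qquad\|f\nabla\zeta\|_{r-1}\le C\|f\|_r\|\nabla\zeta\|_{s-1}.
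\]
Applying it to $\nabla a=\phi'(\zeta)\nabla\zeta$ gives the second claim.
\end{proof}

Two classical facts will justify our energy identities. The first is the Lions-Magenes lemma \cite[Chapter~III, Lemma~1.2]{Temam}: for $r\ge1$, every $f\in L_2((0,T);H^{r+1})\cap H^1((0,T);H^{r-1})$ lies in $C([0,T];H^r)$ and satisfies $\frac{d}{dt}\|f\|_r^2=2(\partial_tf|f)_r$. The second is its counterpart for transport equations.

\begin{lemma}\label{L:transport}
Let $u\in L_2((0,T);H^{s+1}_\sigma)$, and let $f\in L_\infty((0,T);L_2)$ solve $\partial_tf+u\cdot\nabla f=g\in L_1((0,T);L_2)$. Then $f\in C([0,T];L_2)$ and $\frac{d}{dt}\|f\|_0^2=2(g|f)$.
\end{lemma}

\begin{proof}
By Friedrichs' commutator lemma, cf.\ \cite[Lemma~II.1]{DL}, $[u\cdot\nabla,J_n]f$ is bounded in $L_2$ by $C\|\nabla u\|_\infty\|f\|_0$ and tends to zero in $L_2$. So $J_nf$ solves the same equation with a right side $g_n$ that tends to $g$ in $L_1((0,T);L_2)$. The identity holds for $J_nf$ and for $J_nf-J_kf$. Hence $(J_nf)$ is Cauchy in $C([0,T];L_2)$, and the identity passes to the limit.
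\end{proof}

\section{Local well-posedness}\label{S:local}

We solve \eqref{sys2} in $X$ and verify the constraint on $m$ afterwards.

\subsection{A priori estimates}

Let $z\in X$ and $\cD(z)<\infty$. Pair $\cN(z)$ with $z$ in the bilinear form of $\cE$ and integrate by parts. The terms $-(H^{\sT}|\nabla u)_s$ and $((\nabla u)^{\sT}|H)_s$ cancel, and $(u\cdot\nabla\nabla^kH|\nabla^kH)=0$. For smooth $z$ the result is
\begin{equation}\label{P}
\begin{split}
\cP(z):={}&-(\nu\nabla u|\nabla u)_s-(\nabla(\kappa\nabla\theta)|\nabla^2\theta)_{s-1}-(\cA\Delta m|\Delta m)_s\\
&-(G_u|\nabla u)_s-(G_\theta|\Delta\theta)_{s-1}-(G_m|\Delta m)_s\\
&+(G_H|H)_s-\sum_{k\le s}([\nabla^k,u_j]\partial_jH|\nabla^kH)-(H|\nabla u)_s.
\end{split}
\end{equation}
In general we take \eqref{P} as the definition of $\cP(z)$.

\begin{proposition}\label{P:energy}
Let $z\in X$ and $\cD(z)<\infty$, and let $\cN_m$ be the last component of $\cN$. Then
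\begin{gather}
\|\cN(z)\|_{s-1}+\|\cN_m(z)\|_s\le K(1+\cD^{1/2}),\label{N-bound}\\
2\cP(z)+c_0\cD\le-2(H|\nabla u)_s+K\cE^2.\label{main}
\end{gather}
\end{proposition}

\begin{proof}
Put $\cR=\cE^{5/8}(\cE+\cD)^{3/8}\ge\cE$. By Lemma~\ref{L:product}, each $g\in\{u,\nabla u,\nabla\theta,\Delta m,h\}$ satisfies $\|g\|_{s-1}\le K\cE^{1/2}$ and $\|g\|_s\le K(\cE+\cD)^{1/2}$. Interpolation gives
\[
\cE^{1/2}\|g\|_{s-1/4}\le K\cR.
\]
Since $s-\frac14>\frac N2$, Lemma~\ref{L:product} applies with $r=p=s-1$ and $q=s-\frac14$. Each term of $G_\theta$ is a coefficient times a product of two such functions $g$. Therefore
\begin{equation}\label{G1}
\|G_\theta\|_{s-1}\le K\cR,\qquad\|[\nabla^k,a]g\|_0\le K\cR\quad\text{for }a\in\{\nu,\kappa,\cA\},\ k\le s.
\end{equation}
The same lemma with $p=s$ and $q=r\in\{s-1,s\}$ gives, for $k\le s$,
\begin{align}
\|G_u\|_s+\|G_m\|_s+\|G_H\|_{s-1}+\|u\cdot\nabla H\|_{s-1}&\le K\cE,\label{G2}\\
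\|G_H\|_s+\|[\nabla^k,u_j]\partial_jH\|_0&\le C\cE^{1/2}\cD^{1/2}.\label{G3}
\end{align}
Together with Lemma~\ref{L:product}(iii), these bounds imply \eqref{N-bound}.

In the first line of \eqref{P}, commute the coefficients with the derivatives. By ellipticity and \eqref{G1}, that line is at most $-c_0\cD+K\cR\cD^{1/2}$. By \eqref{G1}--\eqref{G3}, every other term except the last is at most $K\cR\cD^{1/2}$. Finally, Young's inequality yields
\[
K\cR\cD^{1/2}\le K(\cE\cD^{1/2}+\cE^{5/8}\cD^{7/8})\le\frac{c_0}2\cD+K(\cE^2+\cE^5).
\]
Since $\cE^5\le K\cE^2$, this proves \eqref{main}.
\end{proof}

\subsection{Existence}

\subsubsection{Approximating sequence}
Let $\|z_0\|_X\le M$, and consider the ordinary differential equation
\begin{equation}\label{ode}
\frac{d}{dt}z^n=J_n\cN(J_nz^n),\qquad z^n(0)=z_0,
\end{equation}
in $X$. The functions $J_nu$, $J_nH$ and each derivative of positive order of $J_nz$ are bounded in $L_2\cap L_\infty$ by $C_n\|z\|_X$. Up to the projection $\bP$, each term of $\cN(J_nz)$ is a nonempty product of such factors times a smooth function of $(J_n\theta,J_nm)$. Also, $J_n$ maps $L_2$ into every $H^k$. So the right side of \eqref{ode} is Lipschitz on bounded subsets of $X$, and $z^n$ exists as long as it stays bounded.

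Put $\hat z^n=J_nz^n$ and $y=\cE(z^n)+\|z^n-z_0\|_0^2$. Applying $H^2\hookrightarrow L_\infty$ to $z^n-z_0$ gives
\[
\|\hat z^n\|_X\le\|z^n\|_X\le C(y^{1/2}+M).
\]
Since $J_n$ is symmetric and commutes with derivatives, $\frac{d}{dt}\cE(z^n)=2\cP(\hat z^n)$. Proposition~\ref{P:energy}, the bound $|(H|\nabla u)_s|\le\cE^{1/2}\cD^{1/2}$, and Young's inequality now give
\[
y'+\frac{c_0}2\cD(\hat z^n)\le\Psi(y+M),\qquad y(0)\le M^2,
\]
with a positive increasing function $\Psi$ independent of $n$ and $z_0$. Hence $y\le M^2+1$ up to the time $T=1/\Psi(M^2+M+1)$. Using \eqref{N-bound} once more, we obtain
\begin{equation}\label{uniform}
\sup_{[0,T]}\|\hat z^n\|_X+\int_0^T\big(\cD(\hat z^n)+\|\partial_t\hat z^n\|_0^2\big)\,dt\le C(M).
\end{equation}

\subsubsection{Convergence}
By \eqref{uniform}, the theorems of Rellich and Arzel\`a-Ascoli, and interpolation, a subsequence of $(\hat z^n,\nabla\hat m^n)$ converges to some $(z,\nabla m)$ in $C([0,T];H^{7/4}(B))$ for every ball $B$. Thus
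\begin{align*}
(\hat z^n,\nabla\hat m^n)&\quad\text{converges locally uniformly},\\
(\nabla\hat u^n,\nabla\hat H^n,\nabla\hat\theta^n,\Delta\hat m^n)&\quad\text{converges locally in }L_2.
\end{align*}
The fluxes and sources in \eqref{sys2} are polynomials of degree at most two in the second group, with coefficients that are smooth functions of the first. So they converge as distributions. The argument of $\bP$ is bounded in $L_2((0,T);L_2)$, and hence converges weakly there. Letting $n\to\infty$ in $\partial_t\hat z^n=J_n^2\cN(\hat z^n)$ shows that $z$ solves \eqref{sys2}.

The limit inherits the bound \eqref{uniform}. With \eqref{N-bound}, this gives the regularity \eqref{class} for $u$, $\theta$ and $m$. For $k\le s$, \eqref{G3} shows that
\[
(\partial_t+u\cdot\nabla)\nabla^kH=\nabla^k\big((\nabla u)^{\sT}+G_H\big)-[\nabla^k,u_j]\partial_jH\in L_2((0,T);L_2).
\]
Apply Lemma~\ref{L:transport} to $\nabla^kH$, and the Lions-Magenes lemma to $u$, $\nabla\theta$ and $\nabla m$. Since also $z-z_0\in C([0,T];L_2)$, we get $z\in C([0,T];X)$ and
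\begin{equation}\label{identity}
\frac{d}{dt}\cE(z)=2\cP(z)\quad\text{in }L_1(0,T).
\end{equation}
The equation for $H$ then gives $\partial_tH\in C([0,T];H^{s-1})$.

\subsubsection{The pointwise conditions}
The function $\varphi=|m|^2-1=(m-m_0)\cdot(m+m_0)$ lies in $H^1((0,T);L_2)\cap L_\infty((0,T);H^2)$ and solves
\[
\partial_t\varphi+u\cdot\nabla\varphi=\alpha\Delta\varphi+2\alpha|\nabla m|^2\varphi,\qquad\varphi(0)=0.
\]
Testing with $\varphi$ gives $\frac{d}{dt}\|\varphi\|_0^2\le K(1+\|\nabla\theta\|_\infty^2)\|\varphi\|_0^2$. The factor is integrable in time, so $|m|\equiv1$.

The function $\psi=\max\{\inf\theta_0-\theta,0\}$ satisfies $0\le\psi\le|\theta-\theta_0|$. So it lies in $H^1((0,T)\times\bR^N)$ and vanishes at $t=0$. Testing the $\theta$-equation with $-\psi$ gives
\[
\frac12\frac{d}{dt}\|\psi\|_0^2=-(\kappa\nabla\psi|\nabla\psi)-(Q|\psi)\le0.
\]
Hence $\theta\ge\inf\theta_0$.

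\subsection{Uniqueness}

Let $z$ and $\bar z$ be solutions of class \eqref{class} with the same data. Then $\tilde z=z-\bar z$ lies in $H^1((0,T);L_2)$. Put
\[
\rho=|(\tilde z,\nabla\tilde m)|,\qquad\omega=|(\nabla\tilde u,\nabla\tilde\theta,\Delta\tilde m)|,\qquad\lambda(t)=1+\|(\nabla u,\nabla\theta,\Delta m,\nabla\bar u,\nabla\bar\theta,\Delta\bar m)(t)\|_\infty.
\]
By \eqref{class}, $\lambda\in L_2(0,T)$, and $z,\bar z,\nabla m,\nabla\bar m$ are bounded. Subtracting the equations, we find
\begin{align*}
\partial_t\tilde u&=\bP\nabla\cdot(\nu\nabla\tilde u+r_1),&\partial_t\tilde H&=-u\cdot\nabla\tilde H-\tilde u\cdot\nabla\bar H+r_4,\\
\partial_t\tilde m&=\cA\Delta\tilde m+r_2,&\partial_t\tilde\theta&=\nabla\cdot(\kappa\nabla\tilde\theta+r_3)+r_5.
\end{align*}
Here the coefficients are those of $z$, and the mean value theorem gives the pointwise bounds
\[
|r_1|+|r_2|+|r_3|\le C\lambda\rho,\qquad|r_4|+|r_5|\le C(\lambda^2\rho+\lambda\omega).
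\]
Moreover $\|\tilde u\cdot\nabla\bar H\|_0\le C\|\tilde u\|_1\|\nabla\bar H\|_1\le C(\|\rho\|_0+\|\omega\|_0)$. Testing the equations with $\tilde u$, $\tilde H$, $\tilde m-\Delta\tilde m$ and $\tilde\theta$ yields
\[
\frac12\frac{d}{dt}\|\rho\|_0^2+c_0\|\omega\|_0^2\le C\big(\lambda^2\|\rho\|_0^2+\lambda\|\rho\|_0\|\omega\|_0\big).
\]
The inequalities of Young and Gronwall give $\rho=0$.

Since $z\in C([0,T];X)$, the solution can be restarted at any time, and so it extends to a maximal interval $[0,T_*)$. This proves Theorem~\ref{T:local}. As $T$ depends only on $M$, we also have
\begin{equation}\label{continuation}
\sup_{[0,T_*)}\|z\|_X<\infty\quad\Longrightarrow\quad T_*=\infty.
\end{equation}

\section{Global existence}\label{S:global}

Let $z$ be the maximal solution for the data of Theorem~\ref{T:global}. The function $\widetilde\cE=\cE+\|\theta-\theta_*\|_0^2$ is continuous on $[0,T_*)$, and $\widetilde\cE(0)\le\varepsilon^2$. We work on an interval $[0,T]\subset[0,T_*)$ on which
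\begin{equation}\label{bootstrap}
\widetilde\cE\le\eta^2.
\end{equation}
By Sobolev's inequality and Lemma~\ref{L:product}(i), we can take $\eta\in(0,1]$ so small that $\|\theta-\theta_*\|_\infty\le1$ and that multiplication by $H$ or $H^{\sT}$ has norm at most $\frac12$ on $H^r$ for $r=0,\dots,s$. Then
\begin{equation}\label{multiplier}
F,\ F^{\sT}\text{ and their inverses act on }H^r\text{ with norm at most }2,\qquad r=0,\dots,s.
\end{equation}
Under \eqref{bootstrap} we have $K\le C$. All constants below depend only on $N$, $s$, $\theta_*$ and the coefficients. In particular they are independent of $T$, $\eta$ and $\varepsilon$.

The divergence of the $F$-equation is $(\partial_t+u\cdot\nabla)(\nabla\cdot H)=0$. So $\nabla\cdot H=0$ for all time by Lemma~\ref{L:transport}, and therefore $(H|\nabla u)_r=0$ for $r\le s$. Thus \eqref{main} and \eqref{identity} give
\begin{equation}\label{high}
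\frac{d}{dt}\cE+c_0\cD\le C\cE^2.
\end{equation}

\subsection{Basic energy estimate}

\begin{lemma}\label{L:basic}
On $[0,T]$ we have $\cE_0:=\|(u,H,\theta-\theta_*,\nabla m)\|_0^2\le\varepsilon^2$.
\end{lemma}

\begin{proof}
Test the four equations in \eqref{sys2} with $u$, $H$, $\theta-\theta_*$ and $-\Delta m$. We have $h\cdot\Delta m=|h|^2$, because $h\cdot m=0$. We also have $(u\cdot\nabla m|\Delta m)=-(\nabla m\odot\nabla m|\nabla u)$, because $\nabla\cdot u=0$. Hence
\begin{align*}
\tfrac12\tfrac{d}{dt}\|u\|_0^2&=-(\nu\nabla u|\nabla u)-(H+H^{\sT}+HH^{\sT}-\nabla m\odot\nabla m\,|\,\nabla u),\\
\tfrac12\tfrac{d}{dt}\|H\|_0^2&=(H^{\sT}+HH^{\sT}|\nabla u),\\
\tfrac12\tfrac{d}{dt}\|\theta-\theta_*\|_0^2&=-(\kappa\nabla\theta|\nabla\theta)+(Q|\theta-\theta_*),\\
\tfrac12\tfrac{d}{dt}\|\nabla m\|_0^2&=-(\alpha h|h)-(\nabla m\odot\nabla m|\nabla u).
\end{align*}
Adding these, and using $Q\ge0$ and $\theta-\theta_*\le1$, we get
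\begin{equation}\label{basic}
\frac12\frac{d}{dt}\cE_0\le\int_{\bR^N}Q\,(\theta-\theta_*-1)\,dx-(H|\nabla u)\le-(H|\nabla u).
\end{equation}
The right side is zero.
\end{proof}

\subsection{Estimate of the brackets}\label{S:brackets}

\begin{lemma}\label{L:brackets}
On $[0,T]$ the Lie brackets $B_{jk}=F_j\cdot\nabla F_k-F_k\cdot\nabla F_j$ of the columns of $F$ satisfy $\|B_{jk}\|_{s-1}\le C\varepsilon$.
\end{lemma}

\begin{proof}
The velocity is bounded and solenoidal, and $\nabla u\in L_1((0,T);C\cap L_\infty)$. So its flow $\Phi=\Phi(t,\cdot)$ consists of volume preserving $C^1$-diffeomorphisms. The map $(t,x)\mapsto(t,\Phi(t,x))$ is bi-Lipschitz, so the chain rule holds for compositions with $H^1_{\rm loc}$-functions. Both $F\circ\Phi$ and the Jacobian matrix $\Phi'$ solve $\partial_tY=((\nabla u)^{\sT}\circ\Phi)Y$. Consequently
\begin{equation}\label{flow}
F\circ\Phi=\Phi'F_0,\qquad\text{and so}\qquad(F^{\sT}\nabla f)\circ\Phi=F_0^{\sT}\nabla(f\circ\Phi)\quad\text{for scalar }f\in H^1_{\rm loc}.
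\end{equation}
We claim that for $r=0,\dots,s-1$
\begin{equation}\label{composition}
\|f\|_r\le C\|f\circ\Phi\|_r\qquad\text{whenever }f,\ f\circ\Phi\in H^r.
\end{equation}
For $r=0$ the two norms are equal. If the claim holds for $r-1$, apply it to the components of $F^{\sT}\nabla f$. By \eqref{multiplier} and \eqref{flow},
\[
\|\nabla f\|_{r-1}\le2\|F^{\sT}\nabla f\|_{r-1}\le C\|F_0^{\sT}\nabla(f\circ\Phi)\|_{r-1}\le C\|f\circ\Phi\|_r,
\]
which is the claim for $r$.

Next, $\Phi'=(F\circ\Phi)F_0^{-1}$ lies in $H^1_{\rm loc}\cap L_\infty$. Writing $F_{0,j}$ for the columns of $F_0$, we obtain from \eqref{flow}
\[
(F_j\cdot\nabla F_k)\circ\Phi=F_{0,j}\cdot\nabla(\Phi'F_{0,k})=\Phi'(F_{0,j}\cdot\nabla F_{0,k})+\Phi''(F_{0,j},F_{0,k}).
\]
The last term is symmetric in $j$ and $k$. Thus $B_{jk}\circ\Phi=\Phi'B_{jk}(0)$, that is,
\[
(F^{-1}B_{jk})\circ\Phi=F_0^{-1}B_{jk}(0).
\]
Now \eqref{multiplier} and \eqref{composition} give $\|B_{jk}\|_{s-1}\le C\|B_{jk}(0)\|_{s-1}\le C\varepsilon$.
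\end{proof}

\subsection{Control of the higher order norms}

\begin{proof}[Proof of Theorem~\ref{T:global}]
Put $w=\nabla\cdot H^{\sT}=\partial_jH_j$. Apply Lagrange's identity $|\xi|^2|a|^2=|\xi\cdot a|^2+\sum_{j<k}|\xi_ja_k-\xi_ka_j|^2$ to the rows of the Fourier transform of $H$. This gives
\[
\|\nabla H\|_{s-1}^2=\|w\|_{s-1}^2+\sum_{j<k}\|\partial_jH_k-\partial_kH_j\|_{s-1}^2.
\]
By Lemmas~\ref{L:brackets} and~\ref{L:product}(i), the function
\[
\partial_jH_k-\partial_kH_j=B_{jk}-H_j\cdot\nabla H_k+H_k\cdot\nabla H_j
\]
has $H^{s-1}$-norm at most $C(\varepsilon+\cE)$. Since $\|\nabla\theta\|_0^2\le\|\theta-\theta_*\|_0\|\Delta\theta\|_0$, the rest of the energy satisfies $\cE-\|\nabla H\|_{s-1}^2\le C(\cE_0+\cD)$. With Lemma~\ref{L:basic} we conclude that
\begin{equation}\label{coercive}
\cE\le C\big(\cD+\|w\|_{s-1}^2+\varepsilon^2+\cE^2\big).
\end{equation}

It remains to produce the term $\|w\|_{s-1}^2$ on the left of \eqref{high}. As $\nabla\cdot w=\nabla\cdot(\nabla\cdot H)=0$, we have $\bP w=w$, and the momentum equation reads $\partial_tu-w=\bP\nabla\cdot(\nu\nabla u+G_u)$. By Lemma~\ref{L:product}(iii) and \eqref{G2},
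\begin{equation}\label{time}
\|\partial_tu-w\|_{s-1}+\|\partial_tH\|_{s-1}\le C(\cD^{1/2}+\cE).
\end{equation}
Consider the cross term
\[
\cI=(u|w)_{s-1}=-(\nabla u|H^{\sT})_{s-1},\qquad|\cI|\le\tfrac12\cE.
\]
Both $u$ and $H$ lie in $C([0,T];H^s)\cap H^1((0,T);H^{s-1})$, so mollification in $x$ justifies the product rule. By \eqref{time},
\[
\frac{d}{dt}\cI=(\partial_tu|w)_{s-1}-(\nabla u|\partial_tH^{\sT})_{s-1}\ge\frac12\|w\|_{s-1}^2-C_1(\cD+\cE^2).
\]
Let $\delta=\min\{1,c_0/(2C_1)\}$ and $\cL=\cE-\delta\cI$. Then $\frac12\cE\le\cL\le2\cE$, and \eqref{high} gives
\[
\frac{d}{dt}\cL+\frac{c_0}2\cD+\frac\delta2\|w\|_{s-1}^2\le C\cE^2.
\]
By \eqref{coercive}, there are constants $\gamma,C_2>0$ such that
\begin{equation}\label{damping}
\frac{d}{dt}\cL+3\gamma\cE\le C_2(\varepsilon^2+\cE^2).
\end{equation}
Now fix $\eta$ so that also $C_2\eta^2\le\gamma$. Then $\frac{d}{dt}\cL+\gamma\cL\le C_2\varepsilon^2$, whence $\cL\le\max\{2,C_2/\gamma\}\,\varepsilon^2$. Together with Lemma~\ref{L:basic}, this shows that \eqref{bootstrap} implies
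\[
\widetilde\cE\le C_3\varepsilon^2\quad\text{on }[0,T],
\]
with a constant $C_3\ge1$ independent of $T$.

Choose $\varepsilon_0$ with $C_3\varepsilon_0^2<\eta^2$. The continuous function $\widetilde\cE$ starts below $\eta^2$ and can never reach that value. So $\widetilde\cE\le C_3\varepsilon^2$ on $[0,T_*)$. As $|m|=1$, the solution is bounded in $X$, and \eqref{continuation} gives $T_*=\infty$.
\end{proof}

\begin{remark}\label{R:nodiv}
Theorem~\ref{T:global} remains true without the hypothesis $\nabla\cdot F_0=0$. Lemma~\ref{L:brackets} did not use it. The vector $d=\nabla\cdot H$ is still transported, so $d\circ\Phi=d_0$, and \eqref{composition} gives $\|d\|_{s-1}\le C\varepsilon$. We used $d=0$ in three places.
\begin{itemize}
\item[(i)] The right side of \eqref{basic} is now $(d|u)=(d_0|\partial_t\Phi)$. Here $\Phi-{\rm id}=\int_0^tu\circ\Phi\,d\tau$ and $\Phi'-I_N=(H\circ\Phi-H_0)F_0^{-1}$ lie in $L_2$. Therefore
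\[
\int_0^t(d|u)\,d\tau=(d_0|\Phi-{\rm id})=-(H_0^{\sT}|\Phi'-I_N)\le C\varepsilon(\|H(t)\|_0+\varepsilon).
\]
So Lemma~\ref{L:basic} holds in the form $\cE_0\le C\varepsilon^2$.
\item[(ii)] The right side of \eqref{high} gains the term $-2(H|\nabla u)_s\le C\|d\|_{s-1}\|u\|_{s+1}\le\frac{c_0}4\cD+C\varepsilon^2$.
\item[(iii)] Since $\nabla\cdot w=\nabla\cdot d$, the expression for $\partial_tu-w$ gains the term $\bP d-(I-\bP)w=(2\bP-I)d$. This adds $C\varepsilon$ to the right side of \eqref{time}.
\end{itemize}
Thus \eqref{damping} holds with other constants, and the proof ends as before. In particular, for \eqref{sys} the structural identities can be dropped without assuming smallness in a norm of negative order; compare \cite[Remark~1.2]{AiWang}.
\end{remark}

\end{document}
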